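# Sharp convergence rates for flow and reactive transport through a thin porous layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gahn and Neuss-Radu derived effective interface laws for Stokes flow and nonlinear reactive transport through a periodic porous layer of thickness $\varepsilon$, with solid diffusivity scaled by $\varepsilon^\gamma$, $|\gamma|\le1$. Their proof uses compactness and gives no rate. We prove optimal rates for the full coupled system, with Lipschitz pores and Lipschitz kinetics. For $L^2$ forces the velocity error is $O(\varepsilon)$ in the bulk and $O(\varepsilon^{2/3})$ in the pores. For transport we give a single effective model with error $O(\varepsilon)$ uniformly in $\gamma\in(-\infty,1]$. We deduce the exact rate for each limit model, including a further limit for $\gamma<-1$.

## 1. Setting and results

### 1.1 Previous results

Gahn and Neuss-Radu [1] proved convergence of the flow (two-scale weakly in the pores) and of the concentrations. They obtained three transport limits, for $\gamma=-1$, $|\gamma|<1$ and $\gamma=1$. The flow result was later extended to elastic layers [2] and to stationary flow with mixed boundary conditions (see the account in [3]). Knoch et al. [3] compare the microscopic and effective flows numerically, and prove finite element error estimates for the effective problem.

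Rates in $\varepsilon$ are known for related problems:

- Gahn, Jäger and Neuss-Radu [4] obtain corrector estimates of orders $\varepsilon^{1/2}$ and $\varepsilon$ for reaction–diffusion through an unperforated layer, with fast diffusion and no flow.
- Mel'nyk, Pop and Rohde [5] treat a two-dimensional perforated fracture with prescribed flow, smooth geometry and $C^3$ data.
- Lozinski [6] obtains the rate $\varepsilon^{1/2}$ for Darcy's law in a bulk porous medium with Lipschitz pores.

To my knowledge, no rate was known for either the flow or the transport problem of [1].

### 1.2 The microscopic model

The geometry is that of the main theorems of [1]. Let $\Sigma$ be a flat two-torus with integer side lengths. Write $x=(\bar x,x_3)$, $\Omega=\Sigma\times(-H,H)$ and $\Omega^\pm=\Omega\cap\{\pm x_3>0\}$.

The cell $Z=(0,1)^2\times(-1,1)$ has top and bottom faces $Y^\pm$. It is divided into nonempty connected Lipschitz domains $Z_f,Z_s$ with interface $\Gamma$ and matching lateral faces. Their periodic repetitions are connected and Lipschitz, and $\overline{Z_s}\cap Y^\pm=\emptyset$.

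For $1/\varepsilon\in\mathbb N$, the layer $L_\varepsilon=\{|x_3|<\varepsilon\}$ is tiled by copies of $\varepsilon Z$. This defines the pores $L^f_\varepsilon$, the solid $L_\varepsilon^s$ and their interface $\Gamma_\varepsilon$. The bulk is $B_\varepsilon=\{\varepsilon<|x_3|<H\}$, and the fluid domain is $\Omega_\varepsilon=\Omega\setminus\overline{L^s_\varepsilon}$.

We write $(\cdot,\cdot)_O$ and $\|\cdot\|_O$ for the $L^2(O)$ product and norm, $L^pX=L^p(0,T;X)$, and $D$ for the symmetric gradient.

Let $\mathcal V_\varepsilon$ be the solenoidal fields in $H^1(\Omega_\varepsilon)^3$ that vanish on $\Gamma_\varepsilon$. The velocity $v_\varepsilon(t)\in\mathcal V_\varepsilon$ satisfies $v_\varepsilon(0)=0$ and
$$(\partial_tv_\varepsilon,\varphi)_{\Omega_\varepsilon}+(Dv_\varepsilon,D\varphi)_{B_\varepsilon}+\varepsilon(Dv_\varepsilon,D\varphi)_{L^f_\varepsilon}=(f,\varphi)_{B_\varepsilon}\qquad(\varphi\in\mathcal V_\varepsilon).\tag{1}$$
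Its bulk pressure is $p_\varepsilon$. The concentrations satisfy, for all $H^1$ test functions,
$$\begin{aligned}\langle\partial_tc_\varepsilon,\varphi\rangle+(d_f\nabla c_\varepsilon-v_\varepsilon c_\varepsilon,\nabla\varphi)_{\Omega_\varepsilon}&=-(h(c_\varepsilon,u_\varepsilon),\varphi)_{\Gamma_\varepsilon},\\ \varepsilon^{-1}\langle\partial_tu_\varepsilon,\psi\rangle+d_s\varepsilon^\gamma(\nabla u_\varepsilon,\nabla\psi)_{L_\varepsilon^s}&=(h(c_\varepsilon,u_\varepsilon),\psi)_{\Gamma_\varepsilon}.\end{aligned}\tag{2}$$
Here $d_f,d_s>0$ and $h:\mathbb R^2\to\mathbb R$ is Lipschitz. Both problems have unique weak solutions [1].

The unfolding operator is
$$\mathcal U\varphi(\bar x,y)=\varphi(\varepsilon\lfloor\bar x/\varepsilon\rfloor+\varepsilon\bar y,\varepsilon y_3).$$
It satisfies $\|\mathcal U\varphi\|_{\Sigma\times Z_*}=\varepsilon^{-1/2}\|\varphi\|_{L^*_\varepsilon}$ for $*=f,s$, as well as $\|\mathcal U\varphi\|_{\Sigma\times\Gamma}=\|\varphi\|_{\Gamma_\varepsilon}$ and $\nabla_y\mathcal U=\varepsilon\,\mathcal U\nabla$.

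Throughout, $\varepsilon\le\varepsilon_0$. Neither $\varepsilon_0$ nor the constants in $\lesssim$ depend on $\varepsilon$ or on $\gamma\le1$.

### 1.3 Flow

Call $z=(z^+,z^-)\in\mathbb C^3\times\mathbb C^3$ *admissible* if $z_3^+=z_3^-$. Let $Qz$ be the periodic Stokes flow in $Z_f$ that equals $z^\pm$ on $Y^\pm$ and vanishes on $\Gamma$.

The effective velocity $v_0$ is $H^1$ and solenoidal in $\Omega^\pm$. Its pair of traces $b$ on $x_3=0$ is admissible, $v_0(0)=0$, and
$$(\partial_tv_0,\varphi)_\Omega+\sum_\pm(Dv_0,D\varphi)_{\Omega^\pm}+(D_yQb,D_yQz)_{\Sigma\times Z_f}=(f,\varphi)_\Omega\tag{3}$$
for every field $\varphi$ of the same class, with traces $z$. Its pressure is $p_0$. This is the two-scale limit problem of [1]. Expanding the third term gives the interface matrices $K^\pm,M^\pm$ as written in [3]. Put
$$[f]=\|f\|_{L^2L^2(\Omega)}+\varepsilon^{-1/2}\|f\|_{L^2L^2(L_\varepsilon)}.$$

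**Theorem 1.** *For every $f\in L^2L^2(\Omega)$,*
$$\|v_\varepsilon-v_0\|_{L^2H^{1/2}(B_\varepsilon)}\lesssim\varepsilon[f],\tag{4}$$
$$\|v_\varepsilon-v_0\|_{L^2H^1(B_\varepsilon)}+\Big\|\int_0^t(p_\varepsilon-p_0)\Big\|_{L^2L^2(B_\varepsilon)}\lesssim\varepsilon^{1/2}[f],\tag{5}$$
$$\|\mathcal Uv_\varepsilon-Qb\|_{L^2((0,T)\times\Sigma;H^1(Z_f))}\lesssim\varepsilon^{2/3}[f].\tag{6}$$
*If $\|f\|_{H^1((0,T)\times\Omega)}\le1$, then $[f]\lesssim1$, the left side of (6) is $O(\varepsilon)$, and $\|p_\varepsilon-p_0\|_{L^2L^2(B_\varepsilon)}\lesssim\varepsilon^{1/2}$.*

For a bulk force extended by zero, $[f]$ is just its $L^2$ norm. So Theorem 1 needs no assumption beyond those of [1].

### 1.4 Transport

Let $\chi_1,\chi_2\in H^1(Z_s)$ be periodic with mean zero and $(e_j+\nabla\chi_j,\nabla\Phi)_{Z_s}=0$ for all periodic $\Phi$. The matrix
$$A_{ij}=(e_i+\nabla\chi_i,e_j+\nabla\chi_j)_{Z_s}$$
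is positive definite, because the periodic solid is connected. Write $\langle u\rangle$ for the mean over $Z_s$, and set
$$\kappa=d_s\varepsilon^{\gamma-1}\ge d_s,\qquad\delta=\kappa\varepsilon^2,$$
$$a(u,\Phi)=\kappa(\nabla_yu,\nabla_y\Phi)_{\Sigma\times Z_s}+\delta(A\nabla\langle u\rangle,\nabla\langle\Phi\rangle)_\Sigma .$$
The *uniform model* has unknowns $c(t,x)$ on $\Omega$ and $u(t,\bar x,y)$ on $\Sigma\times Z_s$, periodic in $\bar y$:
$$\begin{aligned}\langle\partial_tc,\varphi\rangle+(d_f\nabla c-v_0c,\nabla\varphi)_\Omega&=-(h(c,u),\varphi)_{\Sigma\times\Gamma},&c(0)&=c_{\rm in},\\ \langle\partial_tu,\Phi\rangle+a(u,\Phi)&=(h(c,u),\Phi)_{\Sigma\times\Gamma},&u(0)&=u_{\rm in}.\end{aligned}\tag{7}$$
On the right, $c$ and $\varphi$ are evaluated at $x_3=0$. This model has no oscillating coefficients. Define
$$N(z)=\|z\|_{L^2H^{1/2}(B_\varepsilon)}+\varepsilon^{-1/2}\|z\|_{L^2L^2(L^f_\varepsilon)}+\varepsilon^{1/2}\|\nabla z\|_{L^2L^2(\Omega_\varepsilon)},$$
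$$\|U\|_{\mathcal S}=\|U\|_{L^\infty L^2(\Sigma\times Z_s)}+\|\nabla_yU\|_{L^2L^2(\Sigma\times Z_s)},$$
$$I_\varepsilon=\|c_\varepsilon(0)-c_{\rm in}\|_{\Omega_\varepsilon}+\|\mathcal Uu_\varepsilon(0)-u_{\rm in}\|_{\Sigma\times Z_s}.$$

**Theorem 2.** *Suppose $[f]+\|c_{\rm in}\|_{H^1(\Omega)}+\|u_{\rm in}\|_{H^1(\Sigma;L^2(Z_s))}\le R$. Then, uniformly in $\gamma\le1$,*
$$N(c_\varepsilon-c)+\|\mathcal Uu_\varepsilon-u\|_{\mathcal S}\le C_R(\varepsilon+I_\varepsilon).$$

The initial data are more regular than in [1], whose assumption of mere weak convergence permits no rate. No compatibility condition is imposed, and $u_{\rm in}$ may depend on $y$ for every $\gamma$.

The $\varepsilon$-independent *limit model* for $(c_0,u_0)$ is (7) with $u_0,\Phi$ restricted to the range of a projection $\Pi$, with $u_0(0)=\Pi u_{\rm in}$, and with $a$ replaced by $a_0$:

| $\gamma$ | $\Pi$ | $a_0(u,\Phi)$ | $r(\gamma)$ |
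|---|---|---|---|
| $1$ | identity | $d_s(\nabla_yu,\nabla_y\Phi)$ | $1$ |
| $(-1,1)$ | mean over $Z_s$ | $0$ | $(1-\lvert\gamma\rvert)/2$ |
| $-1$ | mean over $Z_s$ | $d_s(A\nabla u,\nabla\Phi)_\Sigma$ | $1$ |
| $(-\infty,-1)$ | mean over $\Sigma\times Z_s$ | $0$ | $\min\{1,(\lvert\gamma\rvert-1)/2\}$ |

The first three rows are the models of [1].

**Theorem 3.** *Under the same assumptions,*
$$N(c_\varepsilon-c_0)+\|\mathcal Uu_\varepsilon-u_0\|_{L^2((0,T)\times\Sigma;H^1(Z_s))}\le C_R(\varepsilon^{r(\gamma)}+I_\varepsilon).$$

**Theorem 4 (sharpness).** *For every cell as in §1.2:*

1. *The velocity exponents $1,\frac12,\frac23$ in (4)–(6) are optimal, already for time-independent forces.*
2. *The exponent $1$ in Theorem 2 and the resulting exponent $\frac12$ for $\nabla(c_\varepsilon-c)$ are optimal.*
3. *For each $\gamma\le1$, the exponent $r(\gamma)$ is optimal on the stated class of data.*
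4. *For $\gamma>1$ there are linear kinetics and constant data for which $\|\mathcal Uu_\varepsilon(t)\|\to\infty$ for every $t>0$.*

The proofs use Bloch decomposition, as in the spectral approach of Birman and Suslina [7], and the two-scale interpolation operator of Cooper, Kamotski and Smyshlyaev [8]. Retaining $\varepsilon$ in an effective operator to gain uniformity is an idea from high-contrast homogenization [8, 9].

## 2. Tools

**Standard inequalities.** We use Korn's inequality on slabs, and, for fields vanishing on $\Gamma_\varepsilon$, the bound [1, Appendix A]
$$\|\varphi\|_{L^f_\varepsilon}\lesssim\varepsilon\|\nabla\varphi\|_{L^f_\varepsilon}\lesssim\varepsilon\|D\varphi\|_{L^f_\varepsilon}.$$
There is a linear extension $E:H^1(\Omega_\varepsilon)\to H^1(\Omega)$ with $\|E\varphi\|_{L_\varepsilon}\lesssim\|\varphi\|_{L^f_\varepsilon}$ and $\|\nabla E\varphi\|_{L_\varepsilon}\lesssim\|\nabla\varphi\|_{L^f_\varepsilon}$ [10; 1, Appendix A]. In particular $H^1(\Omega_\varepsilon)\subset L^6$ uniformly.

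On each bulk slab, every $q\in L^2$ is the divergence of a field that vanishes on the inner face and has $H^1$ norm $\lesssim\|q\|$. We call this the *divergence lifting*.

On an interval of length comparable to $1$,
$$\sup|w|^2\lesssim \ell\|w\|^2+\ell^{-1}\|w'\|^2\qquad(\ell\ge1).\tag{8}$$
Together with the trace and Poincaré inequalities on each cell, this gives, for $\varphi\in H^1(\Omega)$,
$$\|\varphi\|^2_{L_\varepsilon}\lesssim\varepsilon\|\varphi\|_\Omega\|\varphi\|_{H^1},\qquad\|\varphi\|_{\Gamma_\varepsilon}\lesssim\varepsilon^{-1/2}\|\varphi\|_{L^f_\varepsilon}+\varepsilon^{1/2}\|\nabla\varphi\|_{L^f_\varepsilon},\tag{9}$$
$$\|\mathcal U\varphi-\varphi(\cdot,0)\|_{\Sigma\times\Gamma}\lesssim\varepsilon^{1/2}\|\nabla\varphi\|_{L_\varepsilon}.\tag{10}$$
The first bound in (9) also holds for functions that are $H^1$ in $\Omega^\pm$ separately. It implies $N(z)\lesssim\|z\|_{L^2H^1(\Omega_\varepsilon)}$.

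Testing the Galerkin approximations of (1) with their time derivative gives
$$\|v_\varepsilon\|_{L^\infty H^1(B_\varepsilon)}+\varepsilon^{-1/2}\|v_\varepsilon\|_{L^\infty L^2(L^f_\varepsilon)}+\|v_\varepsilon\|_{L^\infty L^3(L^f_\varepsilon)}\lesssim[f].\tag{11}$$
The $L^3$ bound interpolates between the $L^2$ bound and $\|v_\varepsilon\|_{L^6}\lesssim\|v_\varepsilon\|_{H^1(\Omega_\varepsilon)}\lesssim\varepsilon^{-1/2}[f]$.

**Laplace transform.** For linear autonomous problems with zero initial value, we extend the source by zero beyond $T$ and transform along $\operatorname{Re}\lambda=1$. Plancherel's theorem converts the resulting bounds into $L^2(0,T)$ bounds. Put
$$\|\varphi\|_\lambda^2=|\lambda|\|\varphi\|^2+\|\nabla\varphi\|^2.$$
The transformed forms are coercive in modulus, since $|\lambda x+y|\ge(|\lambda|x+y)/\sqrt2$ for $x,y\ge0$.

**Bloch fibres.** Let $\Lambda$ be the dual lattice of $\Sigma$, let $e_\xi=|\Sigma|^{-1/2}e^{i\xi\cdot\bar x}$, and let $\Lambda_\varepsilon=\Lambda\cap[-\pi/\varepsilon,\pi/\varepsilon)^2$. We write
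$$\theta=\varepsilon\xi,\qquad k=(|\lambda|+|\xi|^2)^{1/2}\ge1,$$
and regard $\theta$ as a vector with third component zero.

The fibre $\xi\in\Lambda_\varepsilon$ consists of the functions with $\varphi(x+\varepsilon n)=e^{i\theta\cdot n}\varphi(x)$ for $n\in\mathbb Z^2\times\{0\}$. The fibres are the eigenspaces of a finite group of translations. They are therefore orthogonal for every form invariant under that group, including the interpolation norm of $H^{1/2}(B_\varepsilon)$.

On a slab, a function in the fibre splits orthogonally as $\varphi=\varphi^\circ+\varphi^\sharp$. Here $\varphi^\circ$ is the Fourier mode $\xi$, which we identify with its profile in $x_3$. The part $\varphi^\sharp$ contains the modes $\xi+2\pi m/\varepsilon$ with $m\ne0$.

In the layer, $\varphi=e_\xi\Phi(x/\varepsilon)$ with $\Phi$ periodic. We use capital letters for these cell profiles. The operator $\varepsilon\nabla$ becomes $\nabla_\theta=\nabla_y+i\theta$, and $D_\theta$, $\operatorname{div}_\theta$ are defined accordingly. The mean of $\Phi$ on $Y^\pm$ is $\varphi^\circ(\pm\varepsilon)$.

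For $m\neq0$ we have $|\xi|\le|\xi+2\pi m/\varepsilon|\asymp|m|/\varepsilon$. So on slabs $k\|\varphi\|\le\|\varphi\|_\lambda$ and $\|\varphi^\sharp\|\lesssim\varepsilon\|\nabla\varphi^\sharp\|$. By (8) and interpolation,
$$\|\Phi-\varphi^\circ(\pm\varepsilon)\|_{H^{1/2}(Y^\pm)}\lesssim\varepsilon^{1/2}\|\nabla\varphi^\sharp\|,\qquad\|\varphi\|_{H^{1/2}(B_\varepsilon)}\lesssim k^{-1/2}\|\varphi^\circ\|_\lambda+\varepsilon^{1/2}\|\nabla\varphi^\sharp\|,\tag{12}$$
with the right-hand norms taken over $B_\varepsilon$.

For $\varphi=\sum_{\Lambda_\varepsilon}e_\xi\Phi_\xi(x/\varepsilon)$ define $\mathcal T\varphi=\sum_{\Lambda_\varepsilon}e_\xi(\bar x)\Phi_\xi(y)$. This is the torus version of the operator in [8].

**Lemma 5.** *For $\mathcal H=L^2(\Gamma)$, $L^2(Z_*)$ or $H^1(Z_*)$,*
$$\|\mathcal U\varphi-\mathcal T\varphi\|_{L^2(\Sigma;\mathcal H)}\lesssim\varepsilon\|\nabla_{\bar x}\mathcal T\varphi\|_{L^2(\Sigma;\mathcal H)}.$$

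*Proof.* Fix $y$ and let $U=\mathcal T\varphi(\cdot,y)$. Its spectrum lies in $\Lambda_\varepsilon$, so the discrete Parseval identity gives
$$\begin{aligned}\|\mathcal U\varphi(\cdot,y)-U\|_\Sigma^2&=\int_{(0,1)^2}\varepsilon^2\sum_n|U(\varepsilon n+\varepsilon\bar y)-U(\varepsilon n+\varepsilon z)|^2dz\\&=\int_{(0,1)^2}\|U(\cdot+\varepsilon\bar y)-U(\cdot+\varepsilon z)\|_\Sigma^2\,dz\le2\varepsilon^2\|\nabla U\|_\Sigma^2.\end{aligned}$$
Integrate in $y$. For $H^1$, apply this also to $\varepsilon\nabla\varphi$ and use $\mathcal T(\varepsilon\nabla\varphi)=(\nabla_y+\varepsilon\nabla_{\bar x})\mathcal T\varphi$. ∎

## 3. Proof of Theorem 1

All functions in this section are Laplace transforms.

### 3.1 The effective flow

Consider one Fourier mode $\xi\in\Lambda$ of $(v_0,p_0,f)$, with profiles $(v,p,f)$. On each side of $x_3=0$,
$$k^2\|v\|+k\|v'\|+\|v''\|+(1+|\xi|)\|p\|+\|p'\|\lesssim\|f\|.\tag{13}$$
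The first two bounds are the energy estimate, since the interface form in (3) is nonnegative. Testing with the divergence lifting of $p$, projected onto the mode $\xi$, gives
$$\|p\|\lesssim\frac{|\lambda|\|v\|+\|f\|}{1+|\xi|}+\|v\|_\lambda .$$
The tangential momentum equations now bound $v_1''$ and $v_2''$. Incompressibility bounds $v_3''$, and the third momentum equation bounds $p'$. This proves (13). In particular, in the time domain,
$$\|v_0\|_{H^1(0,T;L^2)}+\|v_0\|_{L^2H^2(\Omega^\pm)}\lesssim[f].\tag{14}$$

Now fix a fibre $\xi\in\Lambda_\varepsilon$ and take $v=v_0^\circ$, $p=p_0^\circ$. Within the fibre, $b$ denotes the pair of traces of $v$. Put
$$F=\|f\|_\Omega+\varepsilon^{-1/2}\|f\|_{L_\varepsilon},\qquad\eta=\varepsilon k^{1/2}F,\qquad\beta=\varepsilon^{1/2}k^{-3/2}F.$$
By (8) and (13), pointwise in $x_3$,
$$|v|\lesssim k^{-3/2}F,\qquad|v'|\lesssim k^{-1/2}F,\qquad|p|\lesssim(1+|\xi|)^{-1/2}F.$$
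The traction $s=(Dv-pI)e_3$ satisfies $s'=\lambda v-f^\circ-\sum_{j\le2}i\xi_j(Dv-pI)e_j$. Hence
$$|v(\pm\varepsilon)-b^\pm|+|\theta||b|\lesssim\eta/k,\qquad|s(\pm\varepsilon)-s(0\pm)|+|\theta||s(0+)|\lesssim\eta.\tag{15}$$
Also $s(\pm H)=0$, and the interface condition in (3) reads
$$(DQb,DQz)_{Z_f}=s(0+)\cdot\overline{z^+}-s(0-)\cdot\overline{z^-}\qquad(z\text{ admissible}).\tag{16}$$

### 3.2 A divergence correction

On the fibre, the form of (1) is
$$\mathcal A(w,\varphi)=\lambda(w,\varphi)_{B_\varepsilon}+(Dw,D\varphi)_{B_\varepsilon}+\varepsilon\lambda(W,\Phi)_{Z_f}+(D_\theta W,D_\theta\Phi)_{Z_f}.$$
By the Korn inequalities it is bounded, and coercive in modulus, for the norm
$$\|\varphi\|_{\mathcal E}^2=\|\varphi\|_\lambda^2+\varepsilon|\lambda|\|\Phi\|^2+\|\Phi\|_{H^1(Z_f)}^2 .$$
For the rest of §3, $\|\cdot\|_\lambda$ is taken over $B_\varepsilon$.

Define a field $\psi$ that vanishes in the lower slab and in the upper slab equals
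$$\psi=e_\xi\Big(\frac{i\xi}{|\xi|}\zeta'(|\xi|r),\ \zeta(|\xi|r)\Big),\qquad r=x_3-\varepsilon,\quad\zeta(r)=e^{-r^2}.$$
For $\xi=0$, take the constant profile $e_3$ there. Then $\psi$ is solenoidal, its profile at $x_3=\varepsilon$ is $e_3$, and $\|\psi\|\lesssim1$, $\|\nabla\psi\|\lesssim|\xi|^{1/2}$.

**Lemma 6.** *There is $\theta_0\in(0,1]$ such that the following holds for $|\theta|\le\theta_0$. Let $\varphi\in H^1(\Omega_\varepsilon)^3$ lie in the fibre, vanish on $\Gamma_\varepsilon$, and be solenoidal in $B_\varepsilon$. Then there is a field $\mathcal C\varphi$, equal to $\alpha\psi$ in the bulk and with cell profile $\Psi$, such that $\varphi+\mathcal C\varphi\in\mathcal V_\varepsilon$ and*
$$|\alpha|+\|\Psi\|_{H^1}\lesssim\|\operatorname{div}_\theta\Phi\|,\qquad\|\mathcal C\varphi\|_{\mathcal E}\lesssim k\|\operatorname{div}_\theta\Phi\|.$$

*Proof.* Consider periodic fields $\Psi$ that vanish on $\Gamma\cup Y^-$ and equal a constant $\alpha e_3$ on $Y^+$. On this space, $\operatorname{div}_y$ has a bounded right inverse defined on all of $L^2(Z_f)$. Indeed, one fixed field with $\alpha=1$ handles the mean, and Bogovskii's operator handles the rest. By a Neumann series, $\operatorname{div}_\theta$ has a uniformly bounded right inverse for small $\theta$. Apply it to $-\operatorname{div}_\theta\Phi$. ∎

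### 3.3 The fibre estimate

**Proposition 7.** *Let $V$ be the cell profile of $v_\varepsilon$, and let $\rho=\min\{\varepsilon k^{1/2},k^{-1}\}$. Then*
$$\|(v_\varepsilon-v_0)^\circ\|_\lambda+\|V-Qb\|_{H^1}\lesssim\rho F,\qquad\|(v_\varepsilon-v_0)^\sharp\|_\lambda\lesssim\rho F+\beta.$$

*Proof.* By (13), $\|v_0^\sharp\|_\lambda\lesssim\min\{\varepsilon,k^{-1}\}F\le\rho F$. The energy estimates give
$$\|v_\varepsilon\|_{\mathcal E}+\|v_0\|_\lambda+|b|\lesssim F/k.\tag{17}$$
This settles the case $\varepsilon k^{3/2}>\theta_0$. So assume $\varepsilon k^{3/2}\le\theta_0$. Then $|\theta|\le\varepsilon k\le\theta_0$ and $\rho F=\eta$.

*Step 1: an approximate solution.* Let $w_0=v$ in the bulk, with cell profile
$$W_0=Qb+\sum_\pm\zeta_\pm(y_3)\,(v(\pm\varepsilon)-b^\pm).$$
Here $\zeta_\pm$ are fixed cutoffs, equal to $1$ on $Y^\pm$ and supported in the solid-free strips next to $Y^\pm$. By (15), $\|\operatorname{div}_\theta W_0\|\lesssim\eta/k$. Thus $w=w_0+\mathcal Cw_0\in\mathcal V_\varepsilon$ satisfies
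$$w^\sharp=0,\qquad\|w-v\|_\lambda\lesssim\eta,\qquad\|W-Qb\|_{H^1}\lesssim\eta/k,\qquad\varepsilon|\lambda|\|W\|\lesssim\varepsilon k^2k^{-3/2}F=\eta.\tag{18}$$

*Step 2: the residual.* Let $e=w-v_\varepsilon$, and let $\varphi\in\mathcal V_\varepsilon$ lie in the fibre. Integrate the equation of $v$ by parts on $B_\varepsilon$. Use (15), (18), $|\varphi^\circ(\pm\varepsilon)|\lesssim\|\Phi\|_{H^1}$ and $|(f^\sharp,\varphi^\sharp)|\lesssim\varepsilon F\|\varphi\|_{\mathcal E}$. This gives
$$\mathcal A(e,\varphi)=\mathcal L+O(\eta\|\varphi\|_{\mathcal E}),\qquad\mathcal L=(DQb,D\Phi)-s(0+)\cdot\overline{\varphi^\circ(\varepsilon)}+s(0-)\cdot\overline{\varphi^\circ(-\varepsilon)}.$$
Since $\operatorname{div}_y\Phi=-i\theta\cdot\Phi$, the number $j=\varphi_3^\circ(\varepsilon)-\varphi_3^\circ(-\varepsilon)$ satisfies $|j|\lesssim|\theta|\|\Phi\|$. The pair $z=(\varphi^\circ(\varepsilon)-je_3,\ \varphi^\circ(-\varepsilon))$ is admissible, so by (16),
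$$\mathcal L=(DQb,D(\Phi-Qz))-s_3(0+)\bar j.$$
By (12), a trace lifting and Bogovskii's operator, there is a field $\Phi_1$ with the same traces and divergence as $\Phi-Qz$ and
$$\|\Phi_1\|_{H^1}\lesssim\varepsilon^{1/2}\|\nabla\varphi^\sharp\|+|\theta|\|\Phi\|.$$
Because $Qb$ solves the Stokes equations, we may replace $\Phi-Qz$ by $\Phi_1$ in $\mathcal L$. Using (15) again,
$$|\mathcal A(e,\varphi)|\lesssim\eta\|\varphi\|_{\mathcal E}+\beta\|\nabla\varphi^\sharp\|.\tag{19}$$
Taking $\varphi=e$ gives $\|e\|_{\mathcal E}\lesssim\eta+\beta$. This proves the second assertion, and also the first when $\beta\le\eta$.

*Step 3: removing the oscillation when $\beta>\eta$.* By (12), $e^\sharp$ extends into the pores as a field $o_0$ that vanishes on $\Gamma_\varepsilon$ and whose cell profile has $H^1$ norm $\lesssim\varepsilon^{1/2}\beta$. Put $o=o_0+\mathcal Co_0\in\mathcal V_\varepsilon$.

Then $o^\sharp=e^\sharp$. The mode $o^\circ$ and the pore part of $o$ have energy norm $\lesssim k\varepsilon^{1/2}\beta\le\eta$. The field $\varphi=e-o$ has $\varphi^\sharp=0$, so orthogonality gives $|\mathcal A(o,\varphi)|\lesssim\eta\|\varphi\|_{\mathcal E}$. Now (19) and coercivity give $\|\varphi\|_{\mathcal E}\lesssim\eta$. With (18), this proves the first assertion. ∎

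### 3.4 Summation

We have
$$k^{-1/2}\rho\le\varepsilon,\qquad\rho\le\varepsilon^{2/3},\qquad k^{1/4}\rho\le\varepsilon^{1/2},\qquad\int\sum_\xi F^2\,|d\lambda|\lesssim[f]^2.$$
Proposition 7 and (12) give (4) and the velocity part of (5).

The proposition also gives (6) with $\mathcal T$ in place of $\mathcal U$ and with $b$ truncated to $\Lambda_\varepsilon$. Undoing these two changes costs $O(\varepsilon[f])$, by Lemma 5 with (17), and by (14).

For the pressure, subtract the two bulk equations and test with the divergence lifting of $p_\varepsilon-p_0$. In each fibre,
$$\|p_\varepsilon-p_0\|\lesssim|\lambda|^{1/2}\|v_\varepsilon-v_0\|_\lambda\lesssim\varepsilon^{1/2}|\lambda|^{3/8}F.$$
Dividing by $|\lambda|$ completes (5).

Finally let $\|f\|_{H^1}\le1$. The slices of $f$ at fixed $x_3$ are bounded in $H^{1/2}((0,T)\times\Sigma)$, and extension by zero in time is bounded on $H^{3/8}$. Hence
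$$\int\sum_\xi(k+|\lambda|^{3/4})F^2\,|d\lambda|\lesssim1.$$
The last assertions of Theorem 1 follow from this, the pressure bound and $\rho\le\varepsilon k^{1/2}$. ∎

## 4. Proofs of Theorems 2 and 3

Constants may now depend on $R$. For $v=v_\varepsilon$ or $v_0$ and every $\sigma>0$, incompressibility gives, as in [1],
$$|(v\varphi,\nabla\varphi)|\le\tfrac12\|v\|_{L^4(\partial\Omega)}\|\varphi\|^2_{L^{8/3}(\partial\Omega)}\le\sigma\|\nabla\varphi\|^2+C_\sigma\|\varphi\|^2.\tag{20}$$
With the trace inequalities, this yields the usual Galerkin existence and Gronwall stability estimates for (7) and for the limit models. They are uniform in $\kappa\ge d_s$ and $\delta$. They control $c$ in $L^\infty L^2\cap L^2H^1$, and $u$ in the norm
$$\|u\|_{\rm en}^2=\|u\|_{L^\infty L^2}^2+\int_0^Ta(u,u)\,dt.$$

### 4.1 Uniform regularity

Let $X=H^1(0,T;L^2(\Omega))\cap L^2H^1(\Omega)\cap L^2H^2(\Omega^\pm)$, and let $g=h(c,u)$ on $(0,T)\times\Sigma\times\Gamma$. Note that $X\subset L^\infty H^1\cap L^2L^\infty$.

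**Lemma 8.** $\ \|c\|_X+\|\nabla_{\bar x}u\|_{\rm en}+\|g\|_{L^2}+\|\nabla_{\bar x}g\|_{L^2}\lesssim1.$

*Proof.* Let $\Delta_l$ denote the difference under translation of $\bar x$ by $l$. The second equation of (7) is translation invariant, so its energy estimate gives
$$\|\Delta_lu\|_{\rm en}+\|\Delta_lg\|_{L^2}\lesssim\|\Delta_lu_{\rm in}\|+\|\Delta_lc\|_{L^2L^2(\Sigma)}.\tag{21}$$
The trace of $c$ is bounded in $L^2H^{1/2}(\Sigma)$. Integrating the square of (21) against $|l|^{-3}dl$ bounds $g$ in $H^{1/2}$ with respect to $\bar x$.

For any Gelfand triple $V\subset\mathcal H\subset V'$, the space $L^2V\cap H^1(0,T;V')$ embeds in $H^{1/2}(0,T;\mathcal H)$, with a constant depending only on $T$. So $c$ and $u$ are bounded in $H^{1/2}(0,T;L^2)$. By the multiplicative trace inequality, their traces are bounded in $H^{1/4}(0,T;L^2)$. Since $h$ is Lipschitz, $\int_\Gamma g$ is therefore bounded in
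$$\mathcal Y=L^2H^{1/2}(\Sigma)\cap H^{1/4}(0,T;L^2(\Sigma)).$$

The function $c$ is the weak solution of
$$\partial_tc-d_f\Delta c=-v_0\cdot\nabla c\ \text{ in }\Omega^\pm,\qquad d_f[\partial_3c]_{x_3=0}=\int_\Gamma g,\qquad d_f\partial_\nu c=(v_0\cdot\nu)c\ \text{ on }\partial\Omega.$$
The heat equation with $L^2$ source, $H^1$ initial value, and flux data in $\mathcal Y$ has a unique solution in $X$, depending boundedly on the data. This is $H^{2,1}$ regularity [11, Chapter 4], applied on $\Omega^+$ to the even and odd parts in $x_3$.

It remains to treat the terms with $v_0$. By (14), $v_0$ is bounded in $L^\infty H^1(\Omega^\pm)\cap H^{1/4}(0,T;H^{3/2}(\Omega^\pm))$. Hölder's inequality and the Sobolev embeddings give, for $z\in X$,
$$\|v_0\cdot\nabla z\|_{L^2L^2}+\|(v_0\cdot\nu)z\|_{\mathcal Y}\lesssim\|z\|_{L^2H^{7/4}(\Omega^\pm)}+\|z\|_{L^\infty H^{5/6}}+\|z\|_{H^{1/4}(0,T;H^1)}.$$
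For time differences of the boundary product we used the pairings $L^6\cdot L^3$ and $L^4\cdot L^4$.

The space $X$ embeds compactly in the three spaces on the right. So the right side is at most $\sigma\|z\|_X+C_\sigma\|z\|_{L^2L^2}$. The energy estimate and the method of continuity, applied to $\tau v_0$ with $0\le\tau\le1$, give a solution bounded in $X$. By uniqueness of weak solutions it is $c$.

The trace of $c$ is now bounded in $L^2H^1(\Sigma)$. Dividing (21) by $|l|$ finishes the proof. ∎

### 4.2 The solid with prescribed flux

Let $P$ be the Fourier projection onto $\Lambda_\varepsilon$, and put $g_\varepsilon=\operatorname{Re}\mathcal T^{-1}Pg$. Let $u^*$ solve the second equation of (2), with $h$ replaced by $g_\varepsilon$ and with $u^*(0)=\operatorname{Re}\mathcal T^{-1}Pu_{\rm in}$.

**Lemma 9.** $\ \|\mathcal Ug_\varepsilon-g\|_{L^2}+\|\mathcal Uu^*-u\|_{\mathcal S}\lesssim\varepsilon.$

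*Proof.* The equation is linear and $g,u$ are real, so we may omit the real parts. Fix $\xi\in\Lambda_\varepsilon$ and let $u,g,u_{\rm in}$ denote Fourier coefficients. Put $m=\langle u\rangle$ and $n=\|u_{\rm in}\|+\|g\|_{L^2L^2(\Gamma)}$. With $U$ the cell profile of $u^*$,
$$\langle\partial_tU,\Phi\rangle+\kappa(\nabla_\theta U,\nabla_\theta\Phi)=(g,\Phi)_\Gamma=\langle\partial_tu,\Phi\rangle+\kappa(\nabla u,\nabla\Phi)+\kappa(A\theta\cdot\theta)\,m\overline{\langle\Phi\rangle}.$$
Define
$$q_1=\kappa\|\nabla u\|+\kappa|\theta|^2|m|+\|g\|_\Gamma,\qquad q_2=\kappa^{1/2}(\|\nabla u\|+|\theta||m|).$$
The energy estimates give $\|U\|_{\mathcal S}+\sup|m|+\|q_2\|_{L^2(0,T)}\lesssim n$.

We claim that also $\|q_1\|_{L^1(0,T)}\lesssim n$. The mean solves
$$|Z_s|m'+\kappa(A\theta\cdot\theta)m=\int_\Gamma g,$$
which gives $\kappa|\theta|^2\|m\|_{L^1}\lesssim n$ and $|m'|\lesssim q_1$. Split $u-m$ into a freely evolving part and a forced part with zero initial value. By the spectral gap on $Z_s$, the gradient of the free part has norm $\lesssim(\kappa t)^{-1/2}e^{-\kappa t/C}n$. The energy estimate and Poincaré's inequality bound the gradient of the forced part by $Cn/\kappa$ in $L^2L^2$. This proves the claim.

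Put $\chi_\theta=\theta_1\chi_1+\theta_2\chi_2$, $\sigma_\theta=\theta+\nabla\chi_\theta$ and $W=u+im\chi_\theta$. Then
$$\nabla_\theta W=\nabla u+im\sigma_\theta+r,\qquad r=i(u-m)\theta-m\chi_\theta\theta.$$
We have $(\sigma_\theta,\nabla\Phi)=0$ and $\int_{Z_s}\sigma_\theta\cdot\theta=A\theta\cdot\theta$. So the residual of $W$ in the equation for $U$ is
$$im'(\chi_\theta,\Phi)+\kappa(\nabla u,i\theta\Phi)+\kappa m(\sigma_\theta\cdot\theta,\Phi-\langle\Phi\rangle)+\kappa(r,\nabla_\theta\Phi).$$
Poincaré's inequality gives $\|\Phi-\langle\Phi\rangle\|\lesssim\|\nabla_\theta\Phi\|+|\theta|\|\Phi\|$ and $\|r\|\lesssim|\theta|\|\nabla u\|+|\theta|^2|m|$. The residual is therefore
$$\lesssim|\theta|\big(q_1\|\Phi\|+q_2\,\kappa^{1/2}\|\nabla_\theta\Phi\|\big).$$
Also $\|W-u\|_{H^1}\lesssim|\theta|n$ at all times, including $t=0$. Testing with $W-U$ gives $\|U-u\|_{\mathcal S}\lesssim\varepsilon|\xi|n$.

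By Lemma 8, $\sum_\xi|\xi|^2n^2\lesssim1$. Hence $\|\mathcal Tu^*-Pu\|_{\mathcal S}\lesssim\varepsilon$ and $\|\nabla_{\bar x}\mathcal Tu^*\|_{\mathcal S}\lesssim1$. Lemma 8 also bounds $u-Pu$ and $g-Pg$ by $C\varepsilon$. Lemma 5 completes the proof. ∎

### 4.3 The fluid with prescribed fluxes

**Lemma 10.** *Let $J\in L^2L^2(\Omega_\varepsilon)^3$ equal $v_0c$ in $B_\varepsilon$. Let $c^*(0)=c_{\rm in}$ and*
$$\langle\partial_tc^*,\varphi\rangle+(d_f\nabla c^*-J,\nabla\varphi)_{\Omega_\varepsilon}=-(g_\varepsilon,\varphi)_{\Gamma_\varepsilon}.$$
*Then $N(c^*-c)\lesssim\varepsilon+\varepsilon^{1/2}\|J\|_{L^2L^2(L^f_\varepsilon)}$.*

*Proof.* Here $\|\cdot\|_\lambda$ is taken over $\Omega_\varepsilon$. Test (7) with $E\varphi$ and subtract. Then $c^*-c$ solves the Neumann heat equation on $\Omega_\varepsilon$ with zero initial value and source $R_1+R_2+R_3$, where
$$R_1(\varphi)=(\partial_tc,E\varphi)_{L^s_\varepsilon},\qquad R_2(\varphi)=(g-\mathcal Ug_\varepsilon,\mathcal U\varphi)_{\Sigma\times\Gamma},$$
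$$R_3(\varphi)=(d_f\nabla c-v_0c,\nabla E\varphi)_{L^s_\varepsilon}+(J-v_0c,\nabla\varphi)_{L^f_\varepsilon}+(g,E\varphi(\cdot,0)-\mathcal U\varphi)_{\Sigma\times\Gamma}.$$
We estimate the three corresponding solutions separately.

*The source $R_1$.* The slices of $c\in X$ at fixed $x_3$ are bounded in $H^{3/4}(0,T;L^2(\Sigma))$. Multiplication by $1_{(0,T)}$ is bounded on $H^{-1/4}(\mathbb R)$. Hence
$$\|1_{(0,T)}\partial_tc\|_{H^{-1/4}(\mathbb R;L^2(L_\varepsilon))}\lesssim\varepsilon^{1/2}.$$
By (9), $\|E\varphi\|_{L_\varepsilon}\lesssim\varepsilon^{1/2}|\lambda|^{-1/4}\|\varphi\|_\lambda$. The transformed energy estimate and Plancherel's theorem bound the solution by $C\varepsilon$ in $L^2H^1$.

*The source $R_2$.* Lemma 9, (9) and the energy estimate give the same bound.

*The source $R_3$.* By Lemma 8, (9) and (14),
$$\|\nabla c\|_{L^2L^2(L_\varepsilon)}+\|v_0c\|_{L^2L^2(L_\varepsilon)}\lesssim\varepsilon^{1/2}.\tag{22}$$
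By (10) and the Riesz representation theorem, $R_3(\varphi)=(G,\nabla\varphi)_{L^f_\varepsilon}$ with
$$\|G\|_{L^2L^2}\lesssim\varepsilon^{1/2}+\|J\|_{L^2L^2(L^f_\varepsilon)}.$$
It suffices to show that the corresponding solution $z$ satisfies $N(z)\lesssim\varepsilon^{1/2}\|G\|_{L^2L^2}$.

Fix $\lambda$ and a fibre. The energy estimate gives $\|z\|_\lambda\lesssim\|G\|$. In the bulk, $z^\circ=\alpha^\pm\zeta(|x_3|)$, where
$$(\lambda+d_f|\xi|^2)\zeta=d_f\zeta'',\qquad\zeta(\varepsilon)=1,\quad\zeta'(H)=0.$$
Let $\mathcal B$ be the sesquilinear form of this equation on $(\varepsilon,H)$. Then
$$|\mathcal B(\zeta,\zeta)|\asymp k^2\|\zeta\|^2+\|\zeta'\|^2\asymp k.$$
The lower bound is (8). The upper bound follows from $\mathcal B(\zeta,\zeta)=\mathcal B(\zeta,e^{-k(\cdot-\varepsilon)})$.

Test the equation for $z$ with the function equal to $e_\xi\zeta(|x_3|)$ in the bulk and to $e_\xi$ in the pores. This gives
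$$k|\alpha^++\alpha^-|\lesssim\varepsilon^{1/2}\big(|\xi|\|G\|+|\lambda|\|z\|+|\xi|\|\nabla z\|\big)\lesssim\varepsilon^{1/2}k\|G\|.$$
Integrating $\partial_3Ez$ across the layer gives $|\alpha^+-\alpha^-|\lesssim\varepsilon^{1/2}\|G\|$. Hence $|\alpha^\pm|\lesssim\varepsilon^{1/2}\|G\|$, and (12) yields
$$\|z\|_{H^{1/2}(B_\varepsilon)}+\|z(\cdot,\varepsilon)\|_\Sigma\lesssim\varepsilon^{1/2}\|G\|.$$
Finally, $\varepsilon^{-1/2}\|z\|_{L^f_\varepsilon}\lesssim\|z(\cdot,\varepsilon)\|_\Sigma+\varepsilon^{1/2}\|\nabla z\|$. Sum the squares over $\xi$ and integrate in $\lambda$. ∎

### 4.4 Proof of Theorem 2

For $J$ as in Lemma 10, put $e=c_\varepsilon-c^*$ and $w=u_\varepsilon-u^*$. By (9), (10), (22) and Lemma 9,
$$\|h(c^*,u^*)-g_\varepsilon\|_{L^2L^2(\Gamma_\varepsilon)}\lesssim\varepsilon+N(c^*-c).$$
In the bulk, $v_\varepsilon c^*-J=(v_\varepsilon-v_0)c+v_\varepsilon(c^*-c)$. Both $c$ and $v_\varepsilon$ are bounded in $L^\infty L^6(B_\varepsilon)$, and $H^{1/2}\subset L^3$. So (4) gives
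$$\|v_\varepsilon c^*-J\|_{L^2L^2(B_\varepsilon)}\lesssim\varepsilon+N(c^*-c).$$

Subtract the equations and test with $(e,w)$. For small $\sigma$ and $\varepsilon_0$, the Lipschitz reaction terms are absorbed using $\kappa\ge d_s$ and
$$\|e\|_{\Gamma_\varepsilon}^2\le(\sigma+C\varepsilon)\|\nabla e\|^2+C_\sigma\|e\|^2,\qquad\|w\|^2_{\Gamma_\varepsilon}\le\sigma\|\nabla_y\mathcal Uw\|^2+C_\sigma\|\mathcal Uw\|^2.$$
The remaining term is $(v_\varepsilon c_\varepsilon-J,\nabla e)_{\Omega_\varepsilon}$. We apply the argument twice, with two choices of $J$ in the pores.

*First choice: $J=v_\varepsilon c$ in $L^f_\varepsilon$.* By (11) and $c\in L^2L^\infty$, its norm there is $O(\varepsilon^{1/2})$. So $N(c^*-c)\lesssim\varepsilon$. The $L^3$ bound in (11) gives
$$\|v_\varepsilon c^*-J\|_{L^2L^2(L^f_\varepsilon)}\lesssim\|c^*-c\|_{L^2H^1}\lesssim\varepsilon^{1/2}.$$
The term $(v_\varepsilon e,\nabla e)_{\Omega_\varepsilon}$ is controlled by (20). Gronwall's lemma gives $\|c_\varepsilon-c\|_{L^2H^1}\lesssim\varepsilon^{1/2}+I_\varepsilon$. Using (11) again,
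$$\|v_\varepsilon c_\varepsilon\|_{L^2L^2(L^f_\varepsilon)}\lesssim\varepsilon^{1/2}+I_\varepsilon.$$

*Second choice: $J=v_\varepsilon c_\varepsilon$ in $L^f_\varepsilon$.* The last bound and Lemma 10 give $N(c^*-c)\lesssim\varepsilon+I_\varepsilon$. Now $v_\varepsilon c_\varepsilon-J$ vanishes in the pores, and in the bulk
$$|(v_\varepsilon e,\nabla e)_{B_\varepsilon}|\lesssim\|e\|_{L^3(B_\varepsilon)}\|\nabla e\|\lesssim\|e\|^{1/2}\|e\|_{H^1}^{3/2}.$$
Young's inequality and Gronwall's lemma give $\|e\|_{L^2H^1}+\|\mathcal Uw\|_{\mathcal S}\lesssim\varepsilon+I_\varepsilon$. Lemma 9 and the triangle inequality finish the proof. ∎

### 4.5 Proof of Theorem 3

Restrict $\Phi$ in (7) to the range of $\Pi$. Then $(c,\Pi u)$ solves the limit model with two residuals.

The first is $h(c,u)-h(c,\Pi u)$. It is controlled by the norm of $u-\Pi u$ in $L^2((0,T)\times\Sigma;H^1(Z_s))$. By the energy bound and Poincaré's inequality, this norm is $0$ for $\gamma=1$, is $O(\kappa^{-1/2})$ for $-1\le\gamma<1$, and is $O(\kappa^{-1/2}+\delta^{-1/2})$ for $\gamma<-1$.

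The second occurs only for $-1<\gamma\le1$. It is $\delta\operatorname{div}(A\nabla\langle u\rangle)$, whose $L^2L^2$ norm is $O(\delta^{1/2})$ by Lemma 8.

In every case these quantities are $O(\varepsilon^{r(\gamma)})$. Stability of the limit model gives the same bound for $c-c_0$ in $L^2H^1$ and for $\Pi u-u_0$ in $\mathcal S$. Now apply Theorem 2. ∎

## 5. Proof of Theorem 4

**The exponent $1$ in (4).** For the solenoidal test fields in (1) and (3), the flux $\int_\Sigma\varphi_3\,d\bar x$ does not depend on $x_3$. So a force $\phi(x_3)e_3$ enters (3) only through $\int_{-H}^H\phi$, and enters (1) only through $\int_{\varepsilon<|x_3|<H}\phi$.

For $\phi=\cos(\pi x_3/H)$ we get $v_0=0$ and
$$v_\varepsilon=-\frac\varepsilon H(1+o(1))\,v^{(1)}_\varepsilon,$$
where $v_\varepsilon^{(1)}$ is the flow for $f=e_3$. By Theorem 1, $v_\varepsilon^{(1)}$ has a nonzero limit. Hence $\|v_\varepsilon-v_0\|_{L^2L^2(B_\varepsilon)}\gtrsim\varepsilon$.

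**The exponent $1/2$ in (5).** Take $f=e_3$. Then $v_0$ is independent of $\bar x$, and $v_{0,3}=b_3(t)$. If $b_3\equiv0$, the energy identity would force $v_0=0$, contradicting (3). So there is $\omega\in C_c^\infty(0,T)$ for which $z=\int\omega b\,dt$ has $z_3\neq0$. Put $U=Qz$.

Suppose $\|\nabla(v_\varepsilon-v_0)\|_{L^2L^2(B_\varepsilon)}=o(\varepsilon^{1/2})$ along a sequence. Choose $d>0$ so that the strip $1-d<y_3<1$ contains no solid. Let $\Phi$ be smooth, periodic and solenoidal, with zero horizontal mean and compact support in $1-d<y_3<2$. Test (1) with $\omega(t)\Phi(x/\varepsilon)$.

The inertial and force terms tend to zero. So does the bulk viscous term, because $v_0$ does not contribute to it. By (6), $(DU,D\Phi)_{Z_f}=0$.

Let $U^\sharp$ be $U$ minus its horizontal mean in the strip, extended by zero to $y_3>1$. It is an $H^1$ field, since $U$ is constant on $Y^+$. We have shown that it solves the Stokes equations weakly across $Y^+$. By analyticity it vanishes.

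Analyticity and connectedness then give $\partial_1U=\partial_2U=0$ in all of $Z_f$. Incompressibility gives $U_3\equiv z_3\ne0$, which contradicts $U=0$ on $\Gamma$.

**The exponent $2/3$ in (6).** Let $\xi=(K,0)$ with $K\in2\pi\mathbb N$ and $K\sim\sigma\varepsilon^{-2/3}$, where $\sigma>0$ is small and fixed. Take $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
$$\phi=K^{-1/2}e_\xi\,\zeta(Kx_3),\qquad f=1_{B_\varepsilon}\nabla\phi,\qquad\eta=\varepsilon K^{1/2}.$$
Then $[f]\asymp1$. Since $\nabla\phi$ is orthogonal on $\Omega$ to solenoidal fields, (8) gives
$$|(f,v_0)|=|(\nabla\phi,v_0)_{L_\varepsilon}|\lesssim\varepsilon\|\nabla v_0\|.$$
By the energy estimate, $Qb=O(\varepsilon)$ in the norm of (6). For $w\in\mathcal V_\varepsilon$ in the fibre $\xi$, the same orthogonality gives
$$(f,w)_{B_\varepsilon}=-i\eta\int_{Z_f}\overline{W_1}.\tag{23}$$
So the energy estimate yields $\|v_\varepsilon\|_{L^2H^1(B_\varepsilon)}\lesssim\eta$.

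Let $w_0$ vanish in the bulk and have cell profile $\zeta_1(y_3)e_1$, where $\zeta_1\in C_c^\infty(1-d,1)$ has integral $1$. By Lemma 6, $\mathcal Cw_0$ has cell profile $O(\varepsilon K)$ in $H^1$, and bulk $H^1$ norm $O(\varepsilon K^{3/2})$.

Test (1) with $\omega(t)(w_0+\mathcal Cw_0)$, where $\omega\in C_c^\infty(0,T)$ has integral $1$, and integrate by parts in time. By (23),
$$\eta\lesssim\|V\|_{L^2H^1(Z_f)}+\varepsilon K^{3/2}\eta.$$
For small $\sigma$ the last term is absorbed. The norm of $\mathcal Uv_\varepsilon$ in (6) is equivalent to $\|V\|_{L^2H^1}$, so the left side of (6) is $\gtrsim\varepsilon^{2/3}$. The real or imaginary part of $f$ gives a real example. In this example the bulk pressure drives a flow along the layer, which (3) does not capture. This completes part 1.

**Part 2.** Take $f=0$, $h\equiv-1$ and zero initial data. Then $c=c_0$ solves the one-dimensional Neumann heat equation with a positive constant point source at $x_3=0$. It is continuous, and positive for $t>0$.

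The total masses of $c_\varepsilon$ and $c$ both equal $|\Sigma||\Gamma|t$. Therefore
$$\int_{\Omega_\varepsilon}(c_\varepsilon-c)=\int_{L^s_\varepsilon}c\gtrsim\varepsilon\qquad(T/2\le t\le T),$$
and $N(c_\varepsilon-c)\gtrsim\varepsilon$.

The connected set $Z_f$ meets the plane $y_3=0$. Choose $0\le\Phi\in C_c^\infty(Z_f)$ that is not identically zero on this plane. Test the fluid equations in (2) and (7) with $\omega(t)\Phi(x/\varepsilon)$. Only (7) has a nonzero source, so subtraction gives
$$1\lesssim\varepsilon^{-1/2}\|\nabla(c_\varepsilon-c)\|_{L^2L^2}+\varepsilon^{1/2}\|c_\varepsilon-c\|_{L^2L^2}.$$
The last term tends to zero, which gives the gradient lower bound.

**Part 3.** If $r(\gamma)=1$, use the example of part 2. Otherwise take $f=0$, $h=0$, zero fluid data and $u_\varepsilon(0)=u^*(0)$, so that $I_\varepsilon\lesssim\varepsilon$. Then $u_0=\Pi u_{\rm in}$. By Theorem 2 it suffices to show $\|u-u_0\|_{L^2L^2}\gtrsim\varepsilon^{r(\gamma)}$. In each of the following cases $u=e^{-\mu t}u_{\rm in}$.

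- For $0\le\gamma<1$, let $u_{\rm in}(y)$ be a nonconstant periodic Neumann eigenfunction of $Z_s$. Then $\mu\asymp\kappa$, and the error is $\asymp\kappa^{-1/2}$.
- For $-1<\gamma<0$, let $u_{\rm in}=K^{-1}\cos Kx_1$ with $K\in2\pi\mathbb N$ and $K\asymp\delta^{-1/2}$. Then $\mu\asymp1$, and the error is $\asymp\delta^{1/2}$.
- For $-3<\gamma<-1$, let $u_{\rm in}=\cos2\pi x_1$. Then $\mu\asymp\delta$, and the error is $\asymp\delta^{-1/2}$.

**Part 4.** Let $\gamma>1$, so that $\kappa=d_s\varepsilon^{\gamma-1}\to0$. Take $h(c,u)=u$ and $u_\varepsilon(0)=1$. Then $\mathcal Uu_\varepsilon=U(t,y)$ solves $\partial_tU=\kappa\Delta U$ with $\kappa\partial_\nu U=U$ on $\Gamma$. The top eigenvalue of this problem is
$$\mu=\max_\Phi\frac{\|\Phi\|_\Gamma^2-\kappa\|\nabla\Phi\|^2}{\|\Phi\|^2}.$$
The periodic trial function $(1-\operatorname{dist}(y,\Gamma)/(C\kappa))_+$, with $C$ large, gives $\mu\gtrsim1/\kappa$.

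The normalized eigenfunction $\Phi\ge0$ satisfies $\kappa\|\nabla\Phi\|^2\le\|\Phi\|_\Gamma^2\lesssim\|\Phi\|_{H^1}$, so $\|\Phi\|_{H^1}\lesssim1/\kappa$. Nash's inequality $1\lesssim\|\Phi\|_{L^1}^{2/5}\|\Phi\|_{H^1}^{3/5}$ gives $\int\Phi\gtrsim\kappa^{3/2}$. Hence
$$\|U(t)\|\ge e^{\mu t}\int_{Z_s}\Phi\longrightarrow\infty.\qquad∎$$
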